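# Kazhdan–Lusztig polynomials determine the Hecke category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be an irreducible finite Weyl group of rank $r\ge3$. We classify the graded highest weight categories with duality that have the Kazhdan–Lusztig theory of $W$ and whose standard objects have simple socles. Each is a specialisation of the category of Soergel bimodules, and recovers that category as its universal deformation. Over $\mathbb C$ they are parametrised by an explicit open subset of $\mathrm{Gr}(r,2r)$, and the principal block of category $\mathcal O$ is one point of it. In characteristics prime to $|W|$ where Soergel's conjecture fails, no such category exists. We also show that the Khovanov arc algebras of types A and D are not determined by their Kazhdan–Lusztig data.

## 1. Introduction

Mills [M1] asks: "if two a priori different structures are described by the same Kazhdan–Lusztig polynomials, does this indicate the existence of a deeper relationship or even an equivalence between these categorical structures?" Bowman, De Visscher, Hazi and Stroppel [BDHS] take a positive answer as a guiding principle.

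**Previous results.** The known answers are of two kinds.

- Some compare specific categories. Arc algebras are identified with anti-spherical Hecke categories in [BDHS] for type A and in [M2] for type D, and with parabolic category $\mathcal O$ in [BS, ES]. Soergel [S1] and Coulembier [C] determined which blocks of $\mathcal O$ are equivalent.
- Others are uniqueness theorems that assume much more structure, such as a faithful cover of a given algebra [R] or a categorical Lie algebra action [LoW].

The recent proof of combinatorial invariance [O] recovers the polynomials from the Bruhat order. Here we recover the category from the polynomials. We assume no translation functors, no description of the centre and no deformation.

**Setting.** Let $W$ be an irreducible finite Weyl group of rank $r\geq3$, with longest element $w_0$. The letters $s,t,u$ denote simple reflections, and $m_{st}$ is the order of $st$. Let $k$ be an algebraically closed field in which $|W|\ne0$. Write $h_{y,x}=v^{\ell(x)-\ell(y)}P_{y,x}(v^{-2})$ for the Kazhdan–Lusztig polynomials.

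**Definition.** A *KL algebra* is a finite-dimensional graded $k$-algebra $A=\bigoplus_{i\ge0}A_i$, with $A_0=\bigoplus_{x\in W}ke_x$ for orthogonal idempotents $e_x$, such that:

- **(A1)** $A$ is quasi-hereditary for the reverse Bruhat order. It admits a *duality*, meaning a graded anti-involution $*$ fixing every $e_x$.
- **(A2)** The standard module $\Delta_y$ has a linear projective resolution, and $e_x\Delta_y$ has graded dimension $h_{y,x}$.
- **(A3)** The indecomposable tilting modules satisfy $(T_x:\Delta_y)=h_{w_0y,w_0x}(1)$.
- **(A4)** Every $\Delta_y$ has a simple socle.

Isomorphisms of KL algebras preserve the grading and each $e_x$. The basic algebra of the principal block $\mathcal O_0$ is a KL algebra over $\mathbb C$ [H, BGS, ADL, S2].

Let $V$ be the reflection representation over $k$, and let $R=\operatorname{Sym}V$ with $V$ in degree 2. Let $B_x$ be the indecomposable self-dual Soergel bimodules. The basic algebra of the Hecke category is
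$$\mathcal H=\operatorname{End}_{R\otimes R}\Big(\bigoplus_x B_x\Big)^{\rm op}.$$
A pair $(\mu,\lambda)\in V\oplus V$ gives the central element $b\mapsto\mu b-b\lambda$ of $\mathcal H$. Put
$$\Gamma_x=\{(x\lambda,\lambda):\lambda\in V\},\qquad \Omega=\{U\in\mathrm{Gr}(r,V\oplus V):U\cap\Gamma_x=0\text{ for all }x\in W\}.$$
For $U\in\Omega$ set $A_U=\mathcal H/U\mathcal H$. Over $\mathbb C$, the algebra $A_{V\oplus0}$ is that of $\mathcal O_0$ [S1].

**Theorem A.**

1. *The universal graded deformation of any KL algebra $A$ is isomorphic to $\mathcal H$. Moreover $A\cong A_U$ for exactly one $U\in\Omega$.*
2. *If a KL algebra exists over $k$, then every $A_U$ is a KL algebra. In that case Soergel's conjecture holds for $W$ over $k$: the characters of the $B_x$ are the Kazhdan–Lusztig basis.*

For $x<xs$, let $\Theta_x^s$ be the non-split extension $0\to\Delta_x\to\Theta^s_x\to\Delta_{xs}\to0$. It is a quotient of $Ae_{xs}$.

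**Corollary B.**

1. *Over $\mathbb C$, isomorphism classes of KL algebras correspond bijectively to the points of the $r^2$-dimensional variety $\Omega$. Each Morita class contains only finitely many of them.*
2. *A KL algebra over $\mathbb C$ is the algebra of $\mathcal O_0$ if and only if, for each $s$, the annihilator of $\Theta^s_x$ in $Z(A)_2$ is independent of $x$.*
3. *There are primes $p$, growing exponentially with $n$, for which no KL algebra of type $S_n$ exists in characteristic $p$.*

The last theorem concerns the algebras for which the question was asked.

**Theorem C.** *Let $B$ be the extended Khovanov arc algebra over $\mathbb C$ of type $(D_n,A_{n-1})$ with $n\ge4$, or of type $(S_{m+n},S_m\times S_n)$ with $m,n\ge2$. There are infinitely many pairwise Morita inequivalent Koszul quasi-hereditary algebras with duality that share with $B$ its graded decomposition numbers, its graded dimensions of $\operatorname{Ext}^*(\Delta,L)$, its tilting multiplicities and the submodule lattices of its standard modules.*

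So equal Kazhdan–Lusztig data do not force an equivalence, but for regular blocks they force a common deformation. We do not classify parabolic blocks or groups of rank two.

The proof of Theorem A first constructs an $r$-parameter deformation of $A$ (§3). Its centre gives a configuration of subspaces indexed by $W$, as in [BLPPW]. We show that this configuration is nondegenerate (§4) and must be $\{\Gamma_x\}$ (§5). The Soergel bimodules are then recovered from it (§6).

## 2. Preliminaries

We write $x\lessdot y$ for a Bruhat cover. We use these facts from [KL].

- The polynomial $h_{y,x}$ vanishes unless $y\le x$, and then has degree $\ell(x)-\ell(y)$.
- We have $h_{y,w_0}=v^{\ell(w_0)-\ell(y)}$.
- If $xs<x$ and $y<ys$, then $h_{y,x}=vh_{ys,x}$. The same holds on the left.
- The matrix $(h_{y,x})$ has inverse $((-1)^{\ell(x)-\ell(y)}h_{w_0x,w_0y})$.

Since $|W|\neq0$ in $k$, the fixed spaces in $V$ have the same dimensions as in characteristic zero. Also $V$ is irreducible and has a nondegenerate invariant form.

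Modules are finitely generated left modules. Hom and Ext include all internal degrees. We write $L_x$, $P_x=Ae_x$ and $\nabla_x$ for the simple, projective and costandard modules. A duality gives a contravariant functor $M\mapsto M^\vee$ that fixes $L_x$ and $T_x$ and exchanges $\Delta_x$ with $\nabla_x$.

We use the basic theory of quasi-hereditary algebras [R, §4.1], including the following *standard basis*. For each $y$, choose two lifts $\{a\}$ and $\{b\}$ to $Ae_y$ of homogeneous bases of $\Delta_y$. The products $ab^*$, taken over all $y$, form a basis of $A$.

The first lemma is a variant of the double centraliser argument of [KSX].

**Lemma 1.** *Let $A$ be any graded quasi-hereditary algebra with duality and with $A_0=\bigoplus ke_x$. Suppose that every standard module has socle $L_w$ and contains $L_w$ only once. Suppose also that either $P_w$ has a simple socle, or some tilting module contains every standard module exactly once.*

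*Put $f=e_w$. Then $P_w$ is injective, and $fAf$ is a commutative Frobenius algebra fixed pointwise by $*$. Moreover $A^{\rm op}=\operatorname{End}_{fAf}(fA)$, and $z\mapsto zf$ is an isomorphism $Z(A)\to fAf$.*

*Proof.* We have $\Delta_w=L_w$, and the socle of any $\Delta$-filtered module is a sum of copies of $L_w$. A tilting module as in the statement has socle $L_w$. It therefore embeds in $P_w^\vee$, and equals it by dimension. Being self-dual, it is $P_w$. So under either hypothesis $P_w$ has socle $L_w$, which gives $P_w\cong P_w^\vee$. Hence $fAf$ is Frobenius.

The algebra $fAf$ has a standard basis $\{a_ya_y^*\}$. So $*$ is trivial on it, and it is commutative.

Embed $A$ in a tilting module $T$ with $\Delta$-filtered cokernel. By duality $T$ is a quotient of some $P_w^a$, and the kernel is $\Delta$-filtered. The embedding lifts to $A\to P_w^a$, again with $\Delta$-filtered cokernel. We obtain an exact sequence $0\to A\to P_w^a\to P_w^b$.

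Since $P_w$ is the injective hull of $L_w$, we have $\operatorname{Hom}_A(M,P_w)=\operatorname{Hom}_{fAf}(fM,fP_w)$ for every $M$. Hence $\operatorname{End}_A(A)=\operatorname{End}_{fAf}(fA)$. The commutative ring $fAf$ acts on $fA$ by central endomorphisms, and this gives the inverse of $z\mapsto zf$. ∎

Now let $\tilde A$ be a graded algebra that is free of finite rank over a central subring $\operatorname{Sym}U$, with $U$ in degree 2. Suppose $A=\tilde A/U\tilde A$ is non-negatively graded and quasi-hereditary, with $A_0=\bigoplus ke_x$.

Then the $\Delta_y$ lift to modules $\tilde\Delta_y$ that are free over $\operatorname{Sym}U$. The standard flags of projectives and the standard basis lift too. Indeed, if $e_y$ generates the first heredity ideal, then $\tilde Ae_y\otimes_{\operatorname{Sym}U}e_y\tilde A\to\tilde A$ is injective modulo $U$. So it is injective with free cokernel, and we continue by induction.

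A central element $z$ acts on $\tilde\Delta_y$ by some $z(y)\in\operatorname{Sym}U$. Given a space $E\supset U$ of central elements of degree 2, put
$$K_y=\{z\in E:z(y)=0\}.$$
This is a complement to $U$ in $E$.

**Lemma 2.** *Let $U'\subset E$ be a complement to every $K_y$. Then $\tilde A$ is free over $\operatorname{Sym}U'$, and $\tilde A/U'\tilde A$ is quasi-hereditary with standard modules $\tilde\Delta_y/E\tilde\Delta_y$. The graded dimensions of $\operatorname{Ext}^i(\Delta_y,L_x)$ and the multiplicities $(T_x:\Delta_y)$ are independent of $U'$.*

*Proof.* The module $\tilde\Delta_y$ is free over $\operatorname{Sym}(E/K_y)\cong\operatorname{Sym}U'$, and $U'\tilde\Delta_y=E\tilde\Delta_y$. So all $\tilde\Delta$-filtered modules are free over $\operatorname{Sym}U'$, and their flags reduce modulo $U'$. This proves quasi-heredity. The minimal projective resolution of $\tilde\Delta_y$ reduces to that of $\Delta_y$, which gives the claim about Ext.

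Ringel's construction by universal extensions gives an indecomposable graded $\tilde\Delta$-filtered module $\tilde T_x$ of highest weight $x$, with $\operatorname{Ext}^{>0}(\tilde\Delta_y,\tilde T_x)=0$ for all $y$. Let $F$ be a finite projective resolution of any $\tilde\Delta$-filtered module. The complex $\operatorname{Hom}(F,\tilde T_x)$ consists of free $\operatorname{Sym}U'$-modules and is exact in positive degrees, so it splits.

Hence $\tilde T_x/U'\tilde T_x$ is tilting. Its endomorphism ring is a quotient of that of $\tilde T_x$, so it is indecomposable. It is therefore $T_x$, for every $U'$. ∎

## 3. The deformation

From now until §7, $A$ is a KL algebra and $f=e_{w_0}$. The top degree of $\Delta_y$ is its unique copy of $L_{w_0}$, so this is the socle by (A4). By (A3), $T_1$ contains each standard module once. Thus Lemma 1 applies to $A$.

**Lemma 3.** *If $x\lessdot y$, there is an embedding $\Delta_y\to\Delta_x$ of degree one.*

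*Proof.* The line $e_y\Delta_x$ lies in degree one. The submodule it generates has only composition factors $L_w$ with $w>x$, hence none with $w<y$. So it is a quotient of $\Delta_y$. It contains $L_{w_0}$, which occurs in $\Delta_y$ only as the socle. So it is all of $\Delta_y$. ∎

Fix $s$. Let $\mathcal F_s\subset D^b(A)$ be the triangulated subcategory generated by the $L_x$ with $xs>x$. For $y<ys$ put $Q_y=\Delta_y/\Delta_{ys}$. The descent identity for $h$ shows that $Q_y\in\mathcal F_s$. By unitriangularity the $Q_y$ generate $\mathcal F_s$, and so do the $Q_y^\vee$.

**Lemma 4.** *The left and right orthogonals of $\mathcal F_s$ in $D^b(A)$ coincide. They contain $P_x$ for $xs<x$, and $\Theta_y^s$ for $y<ys$.*

*Proof.* Put $T=\bigoplus T_x$. The functor $\mathcal R=\mathrm R\!\operatorname{Hom}(T,-)$ is a derived equivalence with the Ringel dual. Let $L'_x$ be the head of the projective module $\mathcal RT_x$.

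The head of $T$ is a sum of copies of $L_{w_0}$, so $\operatorname{Hom}(T,Q_y^\vee)=0$. Hence $\mathcal R\nabla_y\to\mathcal R\nabla_{ys}$ is injective, with cokernel $\mathcal RQ_y^\vee[1]$. The multiplicity of $L'_x$ in this cokernel is
$$(T_x:\Delta_{ys})-(T_x:\Delta_y).$$
By (A3) this is zero if $xs>x$. It is one for $x=ys$, and zero unless $x\le ys$.

So $\mathcal R\mathcal F_s$ is generated by the $L'_x$ with $xs<x$. The left orthogonal of $\mathcal F_s$ is therefore generated by the $T_x$ with $xs>x$. Duality preserves this category and $\mathcal F_s$, and it exchanges the two orthogonals. So they coincide.

The claim about $P_x$ is clear. For $\Theta_y^s$, apply $\operatorname{Ext}^*(\Theta^s_y,-)$ to $0\to Q_{y'}^\vee\to\nabla_{y'}\to\nabla_{y's}\to0$. If $y'\ne y$, everything vanishes. If $y'=y$, we get a map between one-dimensional Hom spaces. It is injective, because the head $L_{ys}$ of $\Theta_y^s$ does not occur in $Q_y^\vee$. Thus $\operatorname{Ext}^*(\Theta_y^s,\mathcal F_s)=0$. ∎

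By [ADL], (A1) and (A2) imply that $A$ is Koszul. They also imply that $A^!=\operatorname{Ext}^*(L,L)$, where $L=\bigoplus L_x$, is quasi-hereditary for the opposite order, with standard modules $\Delta_y^!=\operatorname{Ext}^*(\Delta_y,L)$.

The algebra $A^!$ is the opposite of the quadratic dual [BGS]. The quadratic dual inherits a duality from $A$, so we identify the two. By the inversion formula, $\operatorname{Ext}^*(\Delta_y,L_x)$ has Poincaré polynomial $h_{w_0y,w_0x}$. In particular $[\Delta^!_y:L_1^!]=1$.

**Proposition 5.** *Lemma 1 applies to $A^!$, with $w=1$.*

*Proof.* Let $M$ have a linear resolution $F$. Then $\operatorname{Ext}^i(M,P_x)$ vanishes in internal degrees below $-i$. In degree $-i$ it is the kernel of
$$\operatorname{Hom}(F_i,P_x)_{-i}\to\operatorname{Hom}(F_{i+1},P_x)_{-i}.$$
The source is $\operatorname{Ext}^i(M,L_x)$, and the components of the map are the Yoneda products with a basis of $\operatorname{Ext}^1(L_x,L)$. Since $A^!$ is generated in degrees 0 and 1,
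$$\operatorname{Ext}^i(M,P_x)_{-i}=\operatorname{Ext}^i(M,L_x)\cap\operatorname{soc}\operatorname{Ext}^*(M,L).\tag{1}$$

We prove $\operatorname{soc}\Delta_y^!=L_1^!$ by induction on $\ell(y)$. First, $\Delta^!_1=L^!_1$. Assume the claim for $y$, and let $y<ys$. The extension $\Theta^s_y$ gives a homomorphism $\delta:\Delta_y^!\to\Delta^!_{ys}$. By Lemma 4, $\delta$ is bijective on the components with $xs>x$. These include $x=1$, so $\delta$ is injective.

If $xs<x$, Lemma 4 gives $\operatorname{Ext}^*(Q_y,P_x)=0$. Hence
$$\operatorname{Ext}^i(\Delta_{ys},P_x)_{-i}\cong\operatorname{Ext}^i(\Delta_y,P_x)_{-i-1}=0.$$
By (1), the socle of $\Delta^!_{ys}$ lies in the image of $\delta$. This completes the induction.

Finally, $L_1$ lies in every $\mathcal F_s$, so $\operatorname{Ext}^*(L_1,\Theta^s_y)=0$. Thus $\dim\operatorname{Ext}^*(L_1,\Delta_y)$ is independent of $y$. For $y=w_0$ it equals $\dim\operatorname{Ext}^*(\Delta_{w_0},L_1)=1$, by duality. Now take $y=1$, where $\Delta_1=P_1$. By (1), the $\Delta^!$-filtered module $P_1^!=\operatorname{Ext}^*(L_1,L)$ has a simple socle. ∎

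Write $A=T_{A_0}(A_1)/(\mathrm{Rel})$, so that $A^!_2$ is the dual space of $\mathrm{Rel}$. Let $U$ be the dual space of $Z(A^!)_2$, and let $\psi:\mathrm{Rel}\to U$ be the restriction map. Put $S=\operatorname{Sym}U$ and
$$\tilde A=\big(T_{A_0}(A_1)\otimes S\big)\big/\big(\rho-\psi(\rho)e_x:\ \rho\in e_x\mathrm{Rel}\,e_y\big).$$
By [BLPPW, Theorem 4.1 and Remark 4.2], $\tilde A$ is flat over $S$. Also, every flat graded deformation of $A$ over a polynomial ring generated in degree 2 arises from $\tilde A$ by a unique linear base change. The proof rests on [BG] and works over any field. We call $\tilde A$ the *universal graded deformation*.

For $x\lessdot y$, choose $p_{xy}$ spanning the line $e_yA_1e_x$. Define $\alpha_s\in U$ by $p_{1,s}^*p_{1,s}=\alpha_se_1$.

**Proposition 6.** *The $\alpha_s$ form a basis of $U$. The duality lifts $S$-linearly to $\tilde A$. The ring $\mathcal Z=f\tilde Af$ is commutative and fixed pointwise by $*$. Moreover $\tilde A^{\rm op}=\operatorname{End}_{\mathcal Z}(f\tilde A)$ and $Z(\tilde A)\cong\mathcal Z$.*

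*Proof.* By the descent identity, $h_{1,x}$ has a linear term only if $x$ is a simple reflection. Since $e_1Ae_1=k$, the elements $p_{1,s}^*\otimes p_{1,s}$ form a basis of $e_1\mathrm{Rel}\,e_1$. This space is dual to $e_1A_2^!e_1$, which is $Z(A^!)_2$ by Proposition 5. This proves the first claim.

Proposition 5 also shows that the duality fixes $Z(A^!)$. So $\psi(\rho^*)=\psi(\rho)$, and $*$ lifts. The standard basis of $\mathcal Z$ is fixed by $*$, so $\mathcal Z$ is commutative.

Consider the complex
$$0\to\tilde A^{\rm op}\to\operatorname{End}_S(f\tilde A)\to\operatorname{End}_S(f\tilde A)^{|W|},$$
whose last map takes commutators with an $S$-basis of $\mathcal Z$. It consists of graded free $S$-modules of finite rank. It is exact modulo $U$ by Lemma 1, so it is exact. The last claim follows as in Lemma 1. ∎

The Hilbert series of $\mathcal Z$ is $\sum_yv^{2\ell(y)}/(1-v^2)^r$. So $E=Z(\tilde A)_2$ has dimension $2r$, and $E/U=Z(A)_2$. As in §2 we get $r$-dimensional subspaces $K_x\subset E$. Put $d(K,K')=r-\dim(K\cap K')$, and call $K,K'$ *close* if $d(K,K')\le1$.

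For an interval $I=[x,w]$, put $e_I=\sum_{y\in I}e_y$ and
$$A_I=e_I\Big(A\Big/\sum_{y\not\geq x}Ae_yA\Big)e_I.$$
This algebra is quasi-hereditary with standard modules $e_I\Delta_y$, and $e_IT_x$ is a tilting module for it. Define $\tilde A_I$ in the same way.

For $x\lessdot y$ and $z\in E$, compute in $\tilde A_{[x,y]}$ with $p=p_{xy}$:
$$p^*p=\alpha_{xy}e_x,\qquad ze_y=z(y)e_y+\beta_{xy}(z)\,pp^*.$$
These equations define $\alpha_{xy}\in U$ and a linear form $\beta_{xy}$ on $E/U$. We call $\beta_{xy}$ the *label* of the cover. The same rule, modulo $U$, defines $\beta_{xy}$ on $Z(A_I)_2$ whenever $x,y\in I$. Labels are compatible with restriction to subintervals.

Computing $zp$ in two ways gives
$$z(x)-z(y)=\beta_{xy}(z)\,\alpha_{xy}.\tag{2}$$
Hence
$$K_x\cap\ker\beta_{xy}\subset K_y,\qquad\text{and}\qquad \ker\beta_{xy}=U+(K_x\cap K_y)\ \text{ if }K_x\ne K_y.\tag{3}$$

**Lemma 7.** *If $x\lessdot y$, then $K_x$ and $K_y$ are close. If $m_{st}\ge3$, then $K_1$ and $K_{sts}$ are close.*

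*Proof.* The first claim follows from (3). Let $y=sts$. In the graded Grothendieck group, $[\tilde\Delta_y]=\sum_{x\le y}(-v)^{3-\ell(x)}[\tilde Ae_x]$. The alternating sum of the Hilbert series of the modules $\operatorname{Ext}^i_{\tilde A}(\tilde\Delta_y,\tilde\Delta_1)$ is therefore
$$\frac{v^3-2v+2v^{-1}-v^{-3}}{(1-v^2)^r}.$$
This has a pole of order $r-1$ at $v=1$. So one of these $S$-modules has Krull dimension at least $r-1$. It is killed by $z(1)-z(y)$ for all $z\in E$. Hence the linear map $z\mapsto z(1)-z(y)$ has rank at most one. ∎

## 4. Diamonds

Call an interval *plain* if $h_{y,y'}=v^{\ell(y')-\ell(y)}$ for all $y\le y'$ in it. Bruhat intervals are Eulerian, so the inversion formula shows that $y\mapsto w_0y$ preserves plainness.

Intervals of length at most two are plain, and so are dihedral intervals. If $[1,w]$ is plain and $t\not\le w$, then $[1,wt]$ and $[1,tw]$ are plain, because the Kazhdan–Lusztig basis elements multiply.

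Lemma 1 applies to $A_I$ for every plain $I=[x,w]$. Indeed, by Lemma 3 each weight space of $e_I\Delta_y$ generates a submodule containing $e_w\Delta_y$. By (A3), $e_IT_x$ contains each standard module once.

A *diamond* is an interval $D=\{x<y_1,y_2<w\}$ of length two. Put $p_i=p_{xy_i}$ and $q_i=p_{y_iw}$. By Lemma 3 we may scale these so that $q_1p_1=q_2p_2\ne0$ in $A_D$. Then
$$q_i^*q_j=c_{ij}\,p_ip_j^*$$
for a symmetric matrix $c$. Call $D$ *degenerate* if $c_{12}=0$.

**Lemma 8.** *Let $I$ be plain, and view labels as forms on $Z(A_I)_2$.*

1. *The labels of the covers at the bottom of $I$ are linearly independent. So are those at the top.*
2. *In each diamond of $I$, the two lower labels and the two upper labels are bases of the same plane. The two labels along either maximal chain are proportional exactly when the diamond is degenerate.*
3. *If $I=[1,w]$, then $Z(A)\to Z(A_I)$ is surjective.*

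*Proof.* Let $A'$ be $A$ or $A_I$, and let $w'$ be its largest index. Suppose that $L_y$ occurs at most once in each standard $A'$-module. We claim that $Z(A')\to e_yA'e_y$ is onto.

Let $a_x\in e_{w'}A'e_x$ lift a generator of the socle of $\Delta_x$. For $x\le y$, let $b_x\in e_yA'e_x$ lift a generator of $e_y\Delta_x$. By Lemma 3, $a_yb_x$ also lifts a generator of the socle. So right multiplication by $a_y^*$ sends the basis $a_xb_x^*$ of $e_{w'}P_y$ to the independent elements $a_x(a_yb_x)^*$. It therefore embeds $P_y$ in the injective module $P_{w'}$.

Every endomorphism of $P_y$ now extends to $P_{w'}$, where it is given by a central element. This proves the claim, and part 3 follows.

For part 1, write $I=[x,w]$ and let $d$ be its length. The top labels are the coordinates of the degree 2 part of $C=e_wA_Ie_w\cong Z(A_I)$ in a standard basis. Since $C$ is Frobenius, the pairing $C_2\times C_{2d-2}\to C_{2d}$ is perfect. The space $C_{2d-2}$ has basis $\{a_ya_y^*:x\lessdot y\}$, and
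$$z\,a_ya_y^*=\beta_{xy}(z)\,(a_yp_{xy})(a_yp_{xy})^*.$$
So the bottom labels are independent.

For part 2, use the diamond notation above. The claim shows that the upper labels are independent. In the Frobenius algebra $e_wA_De_w$ we have
$$(q_iq_i^*)(q_jq_j^*)=c_{ij}(q_1p_1)(q_1p_1)^*,$$
so $c$ is invertible. Computing $zq_i$ in two ways gives
$$\beta_{xy_i}=\sum_jc_{ij}\,\beta_{y_jw}.\tag{4}$$
All the assertions of part 2 follow. ∎

**Lemma 9.** *Let $[x,w]$ be a plain Boolean interval of length three, with atoms $y_i$ and coatoms $y_{ij}$. Suppose $[x,y_{12}]$ is degenerate. Then $\beta_{y_{12}w}$ is a multiple of $\beta_{xy_3}$, and $[y_3,w]$ is degenerate. The same holds with the order reversed.*

*Proof.* The forms $b_i=\beta_{xy_i}$ are independent. The plane of $[y_1,w]$ is spanned by $\beta_{y_1y_{12}}\in kb_1$ and $\beta_{y_1y_{13}}\in\langle b_1,b_3\rangle$. So it is $\langle b_1,b_3\rangle$. Likewise the plane of $[y_2,w]$ is $\langle b_2,b_3\rangle$. Both contain $\beta_{y_{12}w}$, which proves the first claim.

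Suppose $[y_3,w]$ is nondegenerate. Its chain through $y_{13}$ shows that its plane is $\langle b_1,b_3\rangle$. Its other chain gives $\langle b_2,b_3\rangle$, a contradiction.

We used only parts 1 and 2 of Lemma 8, and these are symmetric under reversing the order. ∎

**Proposition 10.** *Let $s\ne t$.*

1. *The diamonds $[1,st]$ and $[w_0st,w_0]$ are nondegenerate.*
2. *Let $D\subset\langle s,t\rangle$ be a degenerate diamond. If $x$ is minimal in $x\langle s,t\rangle$, then $xD$ and $Dx^{-1}$ are degenerate.*
3. *If $m_{st}=3$, then $[s,sts]$ is nondegenerate.*
4. *If $[x,w]$ is a degenerate diamond, then $K_x=K_w$.*

*Proof.* *Part 1.* Since $W$ is irreducible of rank at least 3, some $u\ne s,t$ fails to commute with $s$ or with $t$. Suppose $[1,st]$ is degenerate.

If $us\ne su$, work in the plain interval $[1,sust]$. Apply Lemma 9 to $[1,sut]$ and $[1,ust]$. It shows that both lower labels of the diamond $[st,sust]$ are multiples of $\beta_{1,u}$. This contradicts Lemma 8. If $ut\ne tu$, use $[1,sut]$ and $[1,stu]$ inside $[1,stut]$ instead. The order-reversed argument treats $[w_0st,w_0]$.

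*Part 2.* We induct on $\ell(x)$. Write $x=ux'$ with $x'<x$, and let $x'D=[a,b]$. By the lifting property, $[a,ub]=x'D\sqcup xD$, and this interval is Boolean of length three. It is plain because $h_{a,ub}=vh_{ua,ub}$. Lemma 9 now shows that $xD$ is degenerate. The proof on the right is the same.

*Part 3.* Apply part 2 with $x=w_0sts$, and then use part 1.

*Part 4.* In $\tilde A_{[x,w]}$ we have $q_1^*q_2=0$ and $q_1^*q_1=c_{11}p_1p_1^*+\alpha_{y_1w}e_{y_1}$. Hence
$$0=q_1^*q_2p_2=q_1^*q_1p_1=(c_{11}\alpha_{xy_1}+\alpha_{y_1w})\,p_1.$$
Also $\beta_{xy_1}=c_{11}\beta_{y_1w}$ by (4). Adding (2) along the chain $x\lessdot y_1\lessdot w$ gives $z(x)=z(w)$. ∎

## 5. Rigidity of the configuration

**Theorem 11.** *There is a linear isomorphism $E\cong V\oplus V$ carrying every $K_x$ to $\Gamma_x$. It is unique up to a scalar.*

We use one elementary fact. If $d(K',K'')=2$ and $K$ is close to both, then
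$$K'\cap K''\subset K\subset K'+K''.\tag{5}$$
Indeed, $K\cap K'$ and $K\cap K''$ are distinct hyperplanes of $K$. They span $K$, and their intersection has the dimension of $K'\cap K''$.

In this situation we view $K$ as a line in the projective 3-space $\mathbb P\big((K'+K'')/(K'\cap K'')\big)$. It meets the skew lines $K'$ and $K''$. Through a point on neither of two skew lines there is exactly one line meeting both.

*Proof.* **Step 1: elements of length at most two.** Apply Lemma 8 to the interval below a Coxeter element. It shows that the forms $\beta_{1,s}$ are a basis of the dual of $E/U$. Let $\{X_s\}$ be the dual basis of $K_1$, and put $Y_s=X_s+\alpha_s$. The $X_s$ and $Y_s$ together form a basis of $E$. By (2),
$$K_s=\langle Y_s,\ X_t\ (t\ne s)\rangle.$$

The diamond $[1,st]$ is nondegenerate. So $\beta_{s,st}$ is a combination of $\beta_{1,s}$ and $\beta_{1,t}$ in which the second coefficient is nonzero. By (3), $K_{st}$ contains a vector $Y_s+n_{st}X_t$, and all $X_u$ with $u\neq s,t$. Similarly it contains a vector of $Y_t+kX_s$.

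Replace each $Y_s$ by $Y_s+\sum_{t\neq s}n_{st}X_t$. The formula for $K_s$ is unchanged, and now
$$K_{st}=\langle Y_s,\ Y_t+a_{st}X_s,\ X_u\ (u\ne s,t)\rangle$$
for some scalars $a_{st}$. If $st=ts$, then $Y_t\in K_{st}$, so $a_{st}=0$. Otherwise $\beta_{t,st}$ and $\beta_{t,ts}$ are independent, by Lemma 8 for $[1,sts]$. Then $K_t\cap K_{st}\ne K_t\cap K_{ts}$ by (3), so $a_{st}\ne0$.

Let $\gamma_s$ be the simple roots and $\omega_s$ the fundamental weights. The graphs $\Gamma_1,\Gamma_s,\Gamma_{st}$ satisfy the same formulas, with
$$X_s=(\omega_s,\omega_s),\qquad Y_s=(s\omega_s,\omega_s),\qquad a_{st}=\langle\gamma_t,\gamma_s^\vee\rangle.$$
Join $X_s$ to $Y_t$ whenever $m_{st}\geq3$. The Dynkin diagram is a tree, so the resulting graph consists of two trees. We can therefore rescale our basis of $E$ to make the $a_{st}$ equal to the Cartan integers.

This identifies $E$ with $V\oplus V$. Call $x$ *good* if $K_x=\Gamma_x$. All elements of length at most two are good. We may still rescale each of the two trees as a whole.

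**Step 2: one element of length three.** Choose $s,t$ with $m_{st}=3$. By Lemma 7 and (5), $K_{sts}$ is a line meeting the three pairwise skew lines $\Gamma_1,\Gamma_{st},\Gamma_{ts}$. Such a line is determined by its point $aX_s+bX_t$ on $\Gamma_1$. The cases $a=0$ and $b=0$ give $\Gamma_s$ and $\Gamma_t$.

If $K_{sts}=K_s$, then (3) makes $\beta_{s,st}$ and $\beta_{st,sts}$ proportional. This contradicts Proposition 10(3). Similarly $K_{sts}\neq K_t$, so $ab\ne0$.

The line $\Gamma_{sts}$ also meets the three skew lines, and it also differs from $\Gamma_s$ and $\Gamma_t$. Since $X_s$ and $X_t$ lie in different trees, a last rescaling makes $sts$ good.

**Step 3: three neighbours determine a subspace.** Let $t_1,t_2,t_3$ be reflections with linearly independent roots. Suppose $K$ is close to each $\Gamma_{xt_i}$. For $i\neq j$, (5) shows that $K$ contains
$$\Gamma_{xt_i}\cap\Gamma_{xt_j}=\{(x\lambda,\lambda):t_i\lambda=t_j\lambda=\lambda\}.$$
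These three spaces span $\Gamma_x$. So $K=\Gamma_x$.

Let $\Lambda(w)$ be the span of the roots of the reflections $w^{-1}y$ with $y\lessdot w$. Suppose $x\lessdot y\lessdot w$, and let $y'$ be the other middle element of $[x,w]$. The image of $w^{-1}x-1$ is a plane. It is spanned by the roots of $w^{-1}y$ and $w^{-1}y'$, and it contains the root of $y^{-1}x$.

Thus $\Lambda(y)\subset\Lambda(w)$, and so $\gamma_s\in\Lambda(w)$ for every $s\le w$. We conclude:

> (†) If $w$ involves at least three simple reflections and every $y\lessdot w$ is good, then $w$ is good.

It remains to prove that all elements of the subgroups $\langle s,t\rangle$ are good.

**Step 4: moving through the Dynkin diagram.** Let $t,u$ be distinct neighbours of $s$, so that $tu=ut$. Suppose $sus$ is good. We show that $sts$ is good.

By (†), $stu$ and $tus$ are good. The element $stus$ covers $stu$, $sus$ and $tus$. The corresponding roots $\gamma_s$, $s\gamma_t$ and $sut\gamma_s$ are independent, so $stus$ is good by Step 3.

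Now $K_{sts}$ is close to $\Gamma_{st}$, $\Gamma_{ts}$ and $\Gamma_{stus}$. The corresponding roots $\gamma_s$, $st\gamma_s$ and $s\gamma_u$ are independent, so $sts$ is good.

Since $sts=tst$ when $m_{st}=3$, this propagates from Step 2 through every simply laced diagram.

**Step 5: crossing a double edge.** In types $B$, $C$ and $F_4$ we reach a triple with $m_{us}=3$, $m_{st}=4$ and $m_{ut}=2$, for which $sus$ and $sts$ are good. We show that $tst$ and $stst$ are good. By induction using (†), the elements $ust$, $uts$, $sust$, $suts$ and their inverses are already good.

As in Step 2, $K_{tst}$ is a line meeting $\Gamma_1,\Gamma_{st},\Gamma_{ts}$. It differs from $\Gamma_{sts}$ by (3), because $\beta_{st,sts}$ and $\beta_{st,tst}$ are independent by Lemma 8 for $[1,stst]$. So $K_{tst}$ and $\Gamma_{sts}$ are skew, and $K_{stst}$ is a line in the same 3-space meeting both.

By (5), we may discard the part of $V$ fixed by $s,t,u$ in what follows. So take $V=k^3$ with basis $\epsilon_1,\epsilon_2,\epsilon_3$. Let $u$ swap coordinates 1 and 2, let $s$ swap coordinates 2 and 3, and let $t$ negate coordinate 3. Then
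$$st\,\lambda=(\lambda_1,-\lambda_3,\lambda_2),\qquad ust\,\lambda=(-\lambda_3,\lambda_1,\lambda_2),\qquad sust\,\lambda=(-\lambda_3,\lambda_2,\lambda_1).$$
Write points of $V\oplus V$ as $(\mu,\lambda)$. Both $K_{tst}$ and $K_{stst}$ contain $(\epsilon_1,\epsilon_1)$ and lie in the hyperplane $\mu_1=\lambda_1$. The lines meeting $\Gamma_1,\Gamma_{st},\Gamma_{ts}$ are parametrised by their points on $\Gamma_{st}$. Hence, for some $b=(0,m,n)\ne0$,
$$K_{tst}=\langle(\epsilon_1,\epsilon_1),\ (st\,b,b),\ (b,st\,b)\rangle.$$
Put $H=\langle\epsilon_1,b\rangle$ and $\Gamma_x|H=\{(x\lambda,\lambda):\lambda\in H\}$. We follow the covers $tst\lessdot utst\lessdot sutst\gtrdot stst$.

- The space $K_{utst}$ is close to $\Gamma_{ust}$, $\Gamma_{uts}$ and $K_{tst}$. The intersections of $\Gamma_{ust}$ with the other two are one-dimensional, given by $\lambda=\epsilon_1$ and $\lambda=(-n,m,n)$. By (5), $K_{utst}\cap\Gamma_{ust}=\Gamma_{ust}|H$, and $K_{utst}$ lies in the hyperplane $\mu_2=\lambda_1$.
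- The space $K_{sutst}$ is close to $\Gamma_{sust}$, $\Gamma_{suts}$ and $K_{utst}$. The intersections of $\Gamma_{sust}$ with the other two are one-dimensional, given by $\lambda=\epsilon_1$ and $\lambda=(m,m,n)$. So $K_{sutst}\supset\Gamma_{sust}|H$.
- In particular $K_{sutst}$ does not lie in the hyperplane $\mu_1=\lambda_1$. Its intersection with that hyperplane is therefore $K_{sutst}\cap K_{stst}$. Taking $\lambda=(-n,m,n)$ and adding $n(\epsilon_1,\epsilon_1)$ gives $(tb,b)\in K_{stst}$.

Now invert all group elements and swap the two copies of $V$. This preserves every hypothesis used in the three points, and it fixes $K_{tst}$. So $(b,tb)\in K_{stst}$ as well.

If $mn\ne0$, these two vectors force $K_{stst}=\Gamma_t$. This is impossible, since $d(\Gamma_t,\Gamma_{sts})=2$.

If $n=0$, then $K_{tst}=\Gamma_s$. As in Step 2, the diamond $[s,tst]$ is then degenerate. By Proposition 10(2), so are $[tsus,tsutst]$ and $[sust,tstust]$. These have the same top element, so Proposition 10(4) gives $\Gamma_{tsus}=\Gamma_{sust}$. This is false.

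Hence $m=0$, which says that $tst$ is good. Then $K_{stst}$ is the unique line through $(-\epsilon_3,\epsilon_3)$ meeting $\Gamma_{sts}$ and $\Gamma_{tst}$. That line is $\Gamma_{stst}$. In type $F_4$, Step 4 now handles the remaining edge.

By (†) and induction on length, every element of $W$ is good.

**Uniqueness.** An automorphism of $V\oplus V$ preserving all $\Gamma_x$ preserves
$$kX_s=\Gamma_1\cap\bigcap_{t\ne s}\Gamma_t\qquad\text{and}\qquad kY_s=\Gamma_s\cap\bigcap_{t\ne s}\Gamma_{st}.$$
It preserves the $\Gamma_{st}$, so it is a scalar on each of the two trees. It preserves $\Gamma_1\cap\Gamma_{sts}$, so the two scalars agree. ∎

## 6. Recovering the Hecke category

Let $R_y=\operatorname{Sym}\big((V\oplus V)/\Gamma_y\big)$ be the standard bimodule. Write $M(j)$ for $M$ with degrees lowered by $j$, and put $N=\ell(w_0)$. A bimodule has a *$\nabla$-flag* if it has an increasing filtration whose $i$-th layer is a sum of shifts of the $R_y$ with $\ell(y)=i$.

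We use the following results of Soergel [S3, §§5–6].

- The bimodule $B_x$ is self-dual under $\mathbb D=\operatorname{Hom}_{-R}(-,R)$.
- It has a $\nabla$-flag in which $R_x$ occurs once, as the quotient $R_x(\ell(x))$. The multiplicities in this flag give its character.
- For $M$ with a $\nabla$-flag, the Hilbert series of $\operatorname{Hom}(B_x,M)$ depends additively on the flag multiplicities of $M$.

**Proof of Theorem A.** Identify $E$ with $V\oplus V$ by Theorem 11. Then $U\in\Omega$, and we obtain a homomorphism $R\otimes R=\operatorname{Sym}E\to\mathcal Z$. Under it $f\tilde\Delta_y\cong R_y(\ell(y)-N)$.

The composite $R\otimes R\to\mathcal Z\to\prod_yR_y$ has image $R\otimes_{R^W}R$. This ring has the same Hilbert series as $\mathcal Z$. Therefore
$$\mathcal Z=R\otimes_{R^W}R.$$

Put $M_x=(f\tilde Ae_x)(N)$. The standard flag of $\tilde Ae_x$ gives $M_x$ a $\nabla$-flag, in which $R_y(\ell(y))$ has graded multiplicity $h_{y,x}$.

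The bimodule $M_x$ is self-dual. Indeed, Proposition 6 gives
$$\operatorname{Hom}_{\mathcal Z}(f\tilde Ae_x,\mathcal Z)=e_x\tilde Af\cong f\tilde Ae_x,$$
where the last map is $*$. Also $\mathbb D\mathcal Z\cong\mathcal Z(2N)$, since $R^W\subset R$ is a Frobenius extension. So $\mathbb DM_x\cong M_x$.

By additivity of Hilbert series, $\operatorname{Hom}(B_x,M_x)\to\operatorname{Hom}(B_x,R_x(\ell(x)))$ is onto. Lift the quotient map of $B_x$ to a degree zero map $\phi:B_x\to M_x$. Over the fraction field of $R$, both $\phi$ and $\mathbb D\phi$ are isomorphisms on the rank one component supported at $x$.

So $\phi\circ\mathbb D\phi$ is a nonzero degree zero endomorphism of $M_x$. Since $(e_x\tilde Ae_x)_0=k$, it is invertible. Thus $M_x$ is a summand of the indecomposable bimodule $B_x$, and
$$M_x\cong B_x.$$
This proves Soergel's conjecture over $k$. By Proposition 6 it also gives $\tilde A\cong\mathcal H$, and hence $A\cong A_U$.

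Now let $U'\in\Omega$. By Lemma 2, $A_{U'}$ is quasi-hereditary and satisfies (A2)–(A4). The duality fixes $E$, so it descends. Thus $A_{U'}$ is a KL algebra.

It remains to prove uniqueness. As a $\operatorname{Sym}U'$-algebra, $\mathcal H$ is a flat deformation of $A_{U'}$. So it comes from the universal one by a linear map between $r$-dimensional parameter spaces. By Proposition 6, the elements $p_{1,s}^*p_{1,s}$ span $e_1\mathcal H_2e_1=U'e_1$. Hence the linear map is onto, and $\mathcal H$ is itself the universal deformation of $A_{U'}$.

An isomorphism $A_U\cong A_{U'}$ therefore lifts to a graded automorphism of $\mathcal H$ that fixes the $e_x$ and carries $U$ to $U'$. This automorphism preserves $E$ and each $\Gamma_x$. By Theorem 11 it is a scalar on $E$. So $U=U'$. ∎

**Proof of Corollary B.** *Part 1.* The algebra of $\mathcal O_0$ is a KL algebra, so Theorem A gives the bijection. KL algebras are basic and Koszul, so each is the associated graded algebra of its radical filtration. A Morita equivalence thus gives a graded isomorphism permuting the $e_x$. There are only finitely many permutations.

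*Part 2.* The annihilator of $\Theta^s_x$ in $Z(A)_2$ is $\ker\beta_{x,xs}$. By (3), its preimage in $E$ is the hyperplane $U+(\Gamma_x\cap\Gamma_{xs})$. As $x$ varies, the spaces $\Gamma_x\cap\Gamma_{xs}$ span the hyperplane $V\oplus V^s$, because $V$ is irreducible. So the annihilator is independent of $x$ exactly when $U\subset V\oplus V^s$. This holds for every $s$ exactly when $U=V\oplus0$.

*Part 3.* Williamson [W] showed that Soergel's conjecture for $S_n$ fails at primes growing exponentially with $n$. Apply Theorem A(2). ∎

## 7. Arc algebras

**Proof of Theorem C.** Let $W'\subset W$ be the maximal parabolic subgroup in the statement, and let $\varpi$ be the fundamental coweight that it fixes. Let $\tilde B$ be the quotient of $\mathcal H$ by the ideal generated by the $e_x$ with $x$ not minimal in $W'x$.

By [LiW], $\tilde B$ is free over the left action of $R/(\text{roots of }W')=\mathbb C[\tau]$. By [M2] and [BDHS], $\tilde B/\tau\tilde B$ is the arc algebra $B$. It is quasi-hereditary, and its standard modules have linear resolutions, because it describes a block of parabolic category $\mathcal O$ [BS, ES, ADL].

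An element $z=(\mu,\lambda)\in V\oplus V$ acts on the deformed standard module at $y$ by $z_y\tau$, where
$$z_y=\langle\mu,\varpi\rangle-\langle\lambda,y^{-1}\varpi\rangle.$$
So $z_y$ is an arbitrary affine function of the point $y^{-1}\varpi$. Suppose no $z_y$ vanishes. By Lemma 2, $B_z=\tilde B/z\tilde B$ shares with $B$ all the data listed in the theorem. It inherits the duality, and it is Koszul by [ADL].

To distinguish these algebras, choose a diamond $D=\{x,\ y_1=xs,\ y_2=xt,\ w=xst\}$ of minimal coset representatives with $st=ts$.

- In type A, take $x$ to be the simple reflection outside $W'$, and $s,t$ its neighbours.
- In type D, with the labelling of [M2], take $x=s_0s_2$, $s=s_1$ and $t=s_3$.

By the descent identity, the ring $C=e_w\tilde B_De_w$ is free over $\mathbb C[\tau]$ with a basis in degrees $0,2,2,4$. Its four standard modules give a homomorphism $C\to\mathbb C[\tau]^4$. Let $\sigma_i\in\mathbb C[\tau]^4$ equal $\tau$ at $x$ and $y_i$, and zero at the other two vertices.

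The four points $y^{-1}\varpi$ with $y\in D$ form a rectangle. So the image of $V\oplus V$ generates the subring
$$\mathbb C[\tau,\sigma_1,\sigma_2]/(\sigma_1^2-\tau\sigma_1,\ \sigma_2^2-\tau\sigma_2).$$
By Hilbert series, $C$ is isomorphic to this ring. The loop at $w$ through $y_i$ acts by zero at $w$ and at $y_{3-i}$, so it spans $\mathbb C\sigma_i$. Hence the graded algebra $B_z$, with its idempotents, determines $C/zC$ together with the two lines $\mathbb C\sigma_i$.

In $C$ we have $z=z_w\tau+\sum_i(z_{y_i}-z_w)\sigma_i$. Multiplying by $\sigma_1$ and by $\sigma_2$ gives, in $C/zC$,
$$z_{y_1}\sigma_1^2=(z_w-z_{y_2})\sigma_1\sigma_2,\qquad z_{y_2}\sigma_2^2=(z_w-z_{y_1})\sigma_1\sigma_2.$$
So $\sigma_1\sigma_2$ spans the one-dimensional degree 4 part. The number
$$\frac{\sigma_1^2}{\sigma_1\sigma_2}\cdot\frac{\sigma_2^2}{\sigma_1\sigma_2}=\frac{(z_w-z_{y_1})(z_w-z_{y_2})}{z_{y_1}z_{y_2}}$$
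is unchanged by rescaling the $\sigma_i$. It is therefore an invariant of $B_z$ with its grading and idempotents.

This invariant is zero for the arc algebra, and it takes infinitely many values as $z$ varies. As in Corollary B(1), each Morita class accounts for only finitely many values. ∎
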